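\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{block}[equation]{}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\col}{\mathfrak{c}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title{On the classification of integral variation maps\\ of plane curve singularities}
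\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integral variation map of a plane curve singularity, or equivalently its integral Seifert form, does not determine the topological type. We find exactly what it forgets, for generic curves with any number of branches and Puiseux pairs. Genericity is an explicit condition, which holds with density one among the topological types whose branches have any prescribed multiplicities.

An arbitrary curve has the same variation map as a generic curve if and only if their Eggers--Wall trees are related by moves of two kinds. Flips are topological, and extend the examples of Du Bois and Michel. Shuffles are arithmetic: they carry Puiseux pairs from one part of the tree to another, provided that certain valuations agree and certain Hermitian forms are indefinite. Shuffles produce distinct curves with finite algebraic monodromy and the same variation map. They also show that one variation map of rank $\mu$ can be shared by $\exp(c\sqrt\mu\log\mu)$ topological types, which is optimal up to the constant $c$.
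\end{abstract}

\tableofcontents

\section{Introduction}

Let $(C,0)\subset(\C^2,0)$ be a reduced plane curve germ with equation $f$ and Milnor fiber $F$. Choose the geometric monodromy $h:F\to F$ so that it fixes $\partial F$ pointwise. Comparing a relative cycle with its image gives the \emph{integral variation map}
\[
\Var:H_1(F,\partial F;\Z)\to H_1(F;\Z),\qquad [a]\mapsto[h(a)-a].
\]
It is an isomorphism, and its inverse is, up to sign, the Seifert form of the link. We say that two curves have \emph{isomorphic variation maps} if their Seifert forms are congruent over $\Z$. The intersection form and the algebraic monodromy can both be read from $\Var$.

Portilla Cuadrado and Sigur{\dh}sson \cite{PS} recently gave effective methods for computing a matrix of $\Var$, and pointed out that a classification of these objects is missing. We take up the classification problem: which curves have isomorphic variation maps?

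For one branch, the characteristic polynomial of the monodromy is already a complete invariant. In general, the real Seifert form is equivalent to the spectral pairs \cite{SSS,Nem}, and the rational one was described by Du Bois and Hunault \cite{DH}. Less is known over $\Z$. The integral monodromy was studied by Michel and Weber \cite{MW}, and its weight filtration by Du Bois and Michel \cite{DM92}. Kaenders \cite{Kae} recovered the intersection numbers of the branches from the Seifert form. On the other hand, Du Bois and Michel \cite{DM94} found pairs of distinct curves, with two branches and infinite monodromy, which have isomorphic Seifert forms. The work closest to ours is that of Du Bois and Robin \cite{DR}. For two branches, they prove that \emph{isomeric} germs have isomorphic Seifert forms and, under technical hypotheses, they recover the possible topological types from the form.

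Our \emph{main contribution}, Theorem~\ref{thm:main}, solves the problem for generic curves with any number of branches:
\begin{quote}\itshape
Let $C$ be generic and let $C'$ be any reduced plane curve germ. Their variation maps are isomorphic if and only if the tree of $C'$ is obtained from that of $C$ by flips and an admissible shuffle.
\end{quote}
The essential requirement for genericity is that the multiplicity of each rupture divisor has a large prime factor of its own. Whatever the multiplicities of the branches, the generic types have density one (Proposition~\ref{prop:density}). By theorems of Durfee \cite{Dur} and Sakamoto \cite{Sak}, the same criterion decides when the fibered links of $f+z_1^2+\dots+z_k^2$ and $f'+z_1^2+\dots+z_k^2$ are isotopic, for $k\geq2$.

A \emph{flip} exchanges two subtrees on opposite sides of the first ramification point. It extends the construction of \cite{DM94,DR}. With three branches it can change the multiplicities of the branches.

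A \emph{shuffle} moves certain Puiseux pairs to other places in the tree. To our knowledge this phenomenon is new. Each of these pairs is tied to its place only through a short list of eigenvalues of the monodromy. If the corresponding Hermitian forms are all indefinite, strong approximation releases the pair. If one of them is totally definite, the pair cannot move. For example, the curves
\begin{align*}
&(x^2-y^2)(y-x^2)(x-y^4)(y^2-x^{11})(x^2-y^{13})=0,\\
&(x^2-y^2)(y-x^2)(x-y^4)(y^2-x^{15})(x^2-y^{9})=0
\end{align*}
are topologically distinct, their algebraic monodromy has finite order, and their variation maps are isomorphic. Theorem~\ref{thm:many} uses shuffles to find the growth rate of the largest number of curves sharing a variation map.

The proofs that the moves preserve the variation map do not use the hypothesis on prime factors. The converse does, and we do not claim that these moves explain all coincidences between non-generic curves.

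\subsubsection*{Outline of the paper}

Section~\ref{s:prep} contains the combinatorial data and the definition of genericity. In Section~\ref{s:model} we recall the decomposition of the Milnor fiber and turn the problem into one of conjugacy in a symplectic group. The moves are defined in Section~\ref{s:moves}, where we prove that they preserve the variation map. Section~\ref{s:read} goes in the opposite direction and recovers the tree up to these moves. Section~\ref{s:class} states the classification and works out examples.

\section{Preparation}\label{s:prep}

Throughout, $C$ is a reduced germ of multiplicity $n$ with $r\geq2$ branches, and the line $x=0$ is not tangent to it.

\subsection{Initial data}

We encode the topological type by the Eggers--Wall tree of $C$ relative to $x=0$, with its exponent and index functions \cite[Chapter 4]{Wall}. Edges are directed away from the root, and the ends corresponding to branches are \emph{arrowheads}. A \emph{vertex} is a point where the tree ramifies or the index jumps.

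\begin{notation}
For an edge $e$, let $i_e$ be its index and $n_e$ the total multiplicity of the branches beyond it. Its \emph{winding number} is the integer $w_e=n_e/i_e$. It equals $1$ if $e$ ends in an arrowhead.

Let $v$ be a vertex with incoming edge $e$. Write $i_e$ times the exponent of $v$ as a reduced fraction $a/p_v$. The outgoing edges of index $p_vi_e$ are \emph{ordinary}, and $b_v>0$ denotes the sum of their winding numbers. If $p_v>1$, there may be one more outgoing edge, of index $i_e$, which we call \emph{special}. Choose $p'$ with $ap'\equiv-1 \pmod{p_v}$ and set $\kappa_v=p'/p_v\in\Q/\Z$.

The vertex $v$ is a divisor of the embedded resolution. The orders of $f$ and $x$ along it are denoted by $m_v$ and $c_v=p_vi_e$. For any edge $e$ adjacent to $v$, set $\beta_{v,e}=n_e/c_v$. This is $w_e$ for an ordinary outgoing edge, and $w_e/p_v$ otherwise.
\end{notation}

The Hironaka number $m_v/c_v$ increases strictly along directed paths. If $C$ has several tangents, the first blow-up gives a vertex $o$ with $m_o=n$. Every other vertex has $m_v>n$. The total winding number drops by $(p_v-1)b_v$ at $v$, so
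\begin{equation}\label{eq:kirchhoff}
n-r=\sum_v(p_v-1)b_v .
\end{equation}

\begin{definition}\label{def:data}
The \emph{branch data} of $v$ form the multiset $\Omega_v\subset\Z/m_v\Z$ consisting of
\begin{itemize}
\item $\beta_{v,e}$, for each ordinary outgoing edge $e$;
\item $\kappa_vm_v+\beta_{v,e}$ for the special edge $e$, or $\kappa_vm_v$ if $p_v>1$ and there is no special edge;
\item $-(\kappa_vm_v+\beta_{v,e})$, for the incoming edge $e$.
\end{itemize}
For an edge $e:u\to v$, let $d_e$ be the greatest common divisor of $m_u$ and the branch datum of $u$ at $e$. The \emph{length} of $e$ is
\begin{equation}\label{eq:length}
\lambda_e=\frac1{\beta_{u,e}m_u}-\frac1{\beta_{v,e}m_v},
\end{equation}
where the second term is omitted if $v$ is an arrowhead.
\end{definition}

If $v\neq o$, then $\Omega_v$ has at least three elements, and none is zero because $m_v>n$.

Let $T$ be the union of the paths joining arrowheads. Its vertex closest to the root is the \emph{base}, and the path from the root to the base is the \emph{trunk}. The points of valency at least three in $T$ are its \emph{nodes}. They cut $T$ into closed segments, called \emph{chains}.

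\subsection{Diagrams and slots}

A vertex is a \emph{fork} if $p_v=1$, and a \emph{cable} if it has only one outgoing edge. The curve is \emph{plain} if every vertex is a fork or a cable. Equivalently, no two branches separate at a characteristic exponent of either one. In this case there are no special edges, the edge entering $v$ has winding number $p_vb_v$, and
\begin{equation}\label{eq:rec}
m_v=p_v(m_u+a_vb_v)\qquad\text{for } u\to v,
\end{equation}
with $m_u=0$ at the root. Here $(p_v,a_v)$ is the Newton pair of $v$, and $a_v\equiv a\pmod{p_v}$.

\begin{definition}
A \emph{diagram} is a rooted tree of forks and cables, with arrowheads and positive integers $m_v,p_v$, such that \eqref{eq:rec} holds with integers $a_v$ prime to $p_v$. The \emph{type} of a vertex consists of $m_v$, $\kappa_v$ and its outgoing winding numbers.
\end{definition}

A diagram comes from a plain curve exactly when all $a_v$ are positive and $a_v\geq p_v$ at the first vertex. It then determines the topological type. Other diagrams will appear only as intermediate steps.

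\begin{block}\label{blk:neutral}
Let $v$ be a cable with $u\to v$. The values of $d_e$ on its two edges are $\gcd(m_u,p_vb_v)$ and $\gcd(p_vm_u,b_v)$. They are the greatest common divisors of $m_v$ with the corresponding branch data, so they depend only on the type of $v$. We call $v$ \emph{neutral} if they agree. This happens exactly when $p_v$ is prime to both $m_u/\delta$ and $b_v/\delta$, where $\delta=\gcd(m_u,b_v)$, and the common value is then $\delta$. If $v$ is neutral and $p_v$ is even, \eqref{eq:rec} shows that $m_v/(p_v\delta)$ is even.

By \eqref{eq:rec}, $b_v$ divides $m_v$ at every vertex of the trunk, including the base. In particular the trunk has no neutral vertices.
\end{block}

\begin{definition}
A \emph{slot} is a maximal directed path whose interior vertices are all neutral. The \emph{skeleton} of a diagram is the tree obtained by erasing the neutral vertices. It retains the types of the other vertices, and the winding numbers of the first and last edge of each slot.
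\end{definition}

Along a slot $\sigma$, the number $d_e$ has a constant value $\delta_\sigma$. The numbers $p_v$ of its neutral vertices are pairwise coprime, because each later one divides $b_v/\delta_\sigma$. The skeleton determines their product. It also determines $\delta_\sigma$ and the total length of $\sigma$, since \eqref{eq:length} telescopes at cables.

\subsection{Generic curves}

\begin{definition}\label{def:generic}
The curve $C$ is \emph{generic} if the following hold.
\begin{itemize}
\item[(G1)] It is plain.
\item[(G2)] For each vertex $v\neq o$ there is a prime $\ell_v>9n^2$ dividing $m_v$ whose square does not divide $\prod_um_u$.
\item[(G3)] Each slot has at most one neutral vertex for which $p_v$ is not a prime power.
\end{itemize}
\end{definition}

Condition (G3) is automatic if all branches have multiplicity less than $210$.

\begin{prop}\label{prop:density}
Fix positive integers $n_1,\dots,n_r$. Among the topological types with these branch multiplicities and Milnor number at most $N$, the proportion of generic ones tends to $1$ as $N\to\infty$.
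\end{prop}

\begin{proof}
Call \emph{shape} the tree with its indices, forgetting the exponents. There are finitely many shapes. The Milnor number is bounded above and below by constant multiples of the largest exponent. Thus a shape with $k$ vertices contributes $O(N^k)$ types.

At most $r-1$ vertices ramify. The number of cables is at most the number of prime factors of $n_1\cdots n_r$, counted with multiplicity. Both bounds are attained exactly when the branches first separate at binary forks and then pass through cables with $p_v$ prime. These shapes satisfy (G1) and (G3). Let $k$ be their number of vertices. Their types are parametrized, up to finitely many symmetries, by the positive integers $a_v$ prime to $p_v$. Hence they contribute at least a positive multiple of $N^k$.

Fix such a shape and a vertex $v$. For a prime $\ell>9n^2$, the triangular map $(a_u)\mapsto(m_u)$ is a bijection modulo $\ell^2$. So $\ell$ can serve as $\ell_v$ for a proportion $\ell^{-1}(1-\ell^{-1})^k$ of the residue classes. These events are independent for distinct primes, and the sum of their probabilities diverges. Therefore only $o(N^k)$ types fail (G2).
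\end{proof}

\section{Construction of a topological model}\label{s:model}

\subsection{Description of the Milnor fiber}

\begin{block}\label{blk:model}
We use the classical description of the monodromy by a resolution; see \cite{AC}, \cite[\S13]{EN}, \cite{DM92} and \cite[Chapters 9, 10]{Wall}. The fiber $F$ is a union of pieces $F_v$ and annuli, as follows.
\begin{enumerate}
\item Cap off the boundary of $F_v$ to get $\bar F_v$. This is the possibly disconnected cover of the sphere with group $\Z/m_v\Z$ and local monodromies $\Omega_v$. The map $h$ acts on it as the generator $1$.
\item Over an edge $e$ leaving a vertex lie $d_e$ annuli, permuted cyclically. On each of them $h^{d_e}$ is a twist by $d_e^2\lambda_e$ full turns.
\end{enumerate}
The gluing takes place over a tree, so these data determine $(F,h)$ up to conjugacy and isotopy.

Let us match this with the usual formulas. The local monodromies are the multiplicities of the divisors adjacent to $v$. In suitable local coordinates, $v$ is the monomial valuation with weights $(p,a)$, and $f$ has initial form $X^MY^{w'}\prod_e(Y^p-\mathrm{const}_e\,X^a)^{w_e}$. The toric neighbors have weights $(p',a')$ with $pa'-ap'=\pm1$, which gives Definition~\ref{def:data}. The twist is $d_e^2\sum1/(m_jm_k)$, summed over the edges $j\to k$ of the resolution graph which make up $e$. Each of these satisfies $m_kc_j-m_jc_k=n_e$, so the sum telescopes to \eqref{eq:length}.
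\end{block}

\begin{block}\label{blk:CW}
Write $t$ for the action of $h$ on homology, and put $P_v=H_1(\bar F_v;\Z)$. Let $x\in\Q/\Z$. The $e^{2\pi ix}$-eigenspace of $P_v\otimes\C$ vanishes unless $m_vx=0$ and $\omega x\neq0$ for some $\omega\in\Omega_v$. In that case, the Chevalley--Weil formula (see \cite[\S2]{DelM}) says that the Hermitian intersection form on it has signature
\begin{equation}\label{eq:CW}
\Bigl(\sum_{\omega\in\Omega_v}\{\omega x\}-1,\ \sum_{\omega\in\Omega_v}\{-\omega x\}-1\Bigr).
\end{equation}
Here $\{\cdot\}$ is the fractional part, and the overall sign of the form is fixed once and for all. In particular the dimension is $\#\{\omega:\omega x\neq0\}-2$. For $v\neq o$, the primitive $m_v$-th roots of unity occur with multiplicity $|\Omega_v|-2>0$.
\end{block}

\subsection{A symplectic lattice}

Glue a sphere with $r$ holes to $F$ and extend $h$ by the identity. Let $H$ be the first homology of the resulting closed surface, with its intersection form $\ip{\cdot}{\cdot}$. Let $\partial_1,\dots,\partial_r\in H$ be the classes of the boundary circles of $F$.

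\begin{lemma}\label{lem:closed}
Two curves have isomorphic variation maps if and only if there is a symplectic isomorphism $g:H\to H'$ commuting with $t$.
\end{lemma}

\begin{proof}
We have $H_1(F)=\{\partial_1,\dots,\partial_r\}^\perp\subset H$. The map $t-1$ is the surjection $H\to H_1(F,\partial F)=H_1(F)^*$ followed by $\Var$. Hence $(t-1)H=H_1(F)$, and such a $g$ restricts to an isomorphism of variation maps. Conversely, an isomorphism of variation maps preserves the intersection form of $F$. It extends to $H$ by completing symplectic bases, and any symplectic extension commutes with $t-1$.
\end{proof}

\begin{block}\label{blk:weight}
We need the weight filtration of \cite{DM92}. Let $W\subset H$ be spanned by the core classes $z_A$ of all the annuli $A$. Then
\[
P=W^\perp/W=\bigoplus_vP_v,\qquad \Gamma=H/W^\perp ,
\]
and $\Gamma$ is the first homology of the dual graph of the decomposition. For sufficiently divisible $N$, the map $h^N$ is a product of Dehn twists, and
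\begin{equation}\label{eq:twist}
(t^N-1)x=\pm N\sum_e\sum_{A\text{ over }e}d_e\lambda_e\ip{x}{z_A}z_A .
\end{equation}
For a curve all lengths are positive, so $W^\perp=\ker(t^N-1)$. Thus any $g$ as in Lemma~\ref{lem:closed} acts on $P$ and on $\Gamma$. It preserves the quadratic form $\sum d_e\lambda_e\ip{x}{z_A}^2$ on $\Gamma$, a version of the form studied in \cite{AAB}. It also commutes with the \emph{gluing maps}
\[
\psi_k:\Gamma^{t^k}\to P/(t^k-1)P,\qquad [x]\mapsto[(t^k-1)x].
\]
Since $W^\perp\subset H_1(F)=(t-1)H$, the map $\psi_1$ is \emph{surjective}.
\end{block}

\subsection{Insertion of blocks}

\begin{block}\label{blk:insert}
A \emph{block} is a connected surface $\Sigma$ with two boundary circles, together with a diffeomorphism $\varphi$ fixing the boundary. Let $Q$ be the homology of $\Sigma$ with its boundary capped off, and $s$ the action of $\varphi$ on $Q$. Choose an arc $\alpha$ joining the two circles, and let $\xi\in Q$ be the class of $\varphi(\alpha)-\alpha$.

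Suppose that a diffeomorphism $h_0$ of a closed surface $S$ permutes $\delta$ annuli cyclically, and that $h_0^\delta$ is the identity on them. Let $z_i=h_0^iz_0$ be their core classes. To \emph{insert} the block, replace each annulus by a copy of $\Sigma$, with first return map $\varphi$. Orient $z_0$ so that $\ip{\alpha}{z_0}=1$. The arc identifies the new homology with the orthogonal sum $H_1(S)\oplus Q\oplus tQ\oplus\dots\oplus t^{\delta-1}Q$.

For orthogonal vectors $z,y$ and a scalar $\tau$, define the symplectic maps
\[
E(z,y)x=x+\ip{x}{z}y+\ip{x}{y}z,\qquad T_z^\tau x=x+\tau\ip{x}{z}z .
\]
The new monodromy is the sum of $h_0$ and the cyclic shift of the copies of $Q$, followed by the action of $\varphi$ on the first copy of $\Sigma$. This last action is
\begin{equation}\label{eq:block}
\varphi_*=T_{z_0}^{k}\,E(z_0,\xi)\,s\qquad\text{for some }k\in\Z .
\end{equation}
Indeed, $\varphi_*$ sends $x\in H_1(S)$ to $x+\ip{x}{z_0}(\xi+kz_0)$, and the formula on $Q$ follows because $\varphi_*$ is symplectic. If $1-s$ is injective, put $\eta=(1-s)^{-1}\xi\in Q\otimes\Q$. From $E(z,y)E(z,y')=T_z^{\ip{y'}{y}}E(z,y+y')$ we get
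\begin{equation}\label{eq:untwist}
\varphi_*=E(z_0,\eta)\,T_{z_0}^\tau s\,E(z_0,\eta)^{-1},\qquad \tau=k+\ip{\eta}{\xi}.
\end{equation}
\end{block}

\begin{lemma}\label{lem:neutral}
Let $v$ be a neutral vertex in a slot $\sigma$, and write $m=m_v$, $p=p_v$, $\delta=\delta_\sigma$. Then $F_v$, with collars, is an inserted block. Its data $Q_v,\xi_v$ depend only on the type of $v$, and
\[
Q_v=\bigl(\Z[s]/\Psi(s)\bigr)\xi_v,\qquad P_v=\bigl(\Z[t]/\Psi(t^\delta)\bigr)\xi_v,\qquad \Psi(s)=\frac{s^{m/\delta}-1}{s^{m/(p\delta)}-1}.
\]
If $k$ divides $\delta$ and $\pr_v$ is the projection onto $P_v$, then
\begin{equation}\label{eq:glue}
\pr_v\psi_k(\gamma)=\sum_{i=0}^{k-1}\ip{\gamma}{z_i}\,t^i\xi_v .
\end{equation}
\end{lemma}

\begin{proof}
The surface $\bar F_v$ has $\delta$ components. Each is a cyclic cover of degree $m/\delta$, totally ramified over two points and with $m/(p\delta)$ points over the third. After an isotopy, $h^\delta$ is the identity on a circle in each adjacent annulus. This gives the block.

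The preimage of an arc joining the first two points is a graph with two vertices and edges $s^i\alpha$. Its homology is generated by $\xi_v=(s-1)\alpha$, with the single relation $(s^{m/\delta}-1)/(s-1)$. Its complement consists of disks. Their boundaries are the translates of $\Psi(s)(s^j-1)\alpha$, for some $j$ prime to $m/\delta$. As $(s^j-1)/(s-1)$ is a unit modulo the first relation, we obtain $Q_v$, and hence $P_v$.

By \eqref{eq:block}, $\pr_v(tx)=t\pr_v(x)+\ip{x}{z_{-1}}\xi_v$. Iterating $k$ times gives \eqref{eq:glue}.
\end{proof}

\section{Flips and shuffles}\label{s:moves}

\subsection{Flips}

\begin{definition}
Suppose that the base lies in the interior of a chain. Let $e_1:u_1\to v_1$ and $e_2:u_2\to v_2$ be edges of this chain, on opposite sides of the base, with the same winding number $w$. The \emph{flip} at $e_1,e_2$ replaces them by $u_1\to v_2$ and $u_2\to v_1$, keeping all labels $m_v,p_v$.
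\end{definition}

\begin{block}\label{blk:flip}
Cut the tree at $e_1$ and $e_2$, and consider the part containing the base. All its winding numbers are multiples of $w$. By \eqref{eq:rec}, so are its numbers $m_v/p_v$, and hence its branch data. It follows that a flip yields a diagram and preserves types. Also $d_{e_1}=d_{e_2}=w$, so neither $v_1$ nor $v_2$ is neutral. Thus a flip does not regroup the neutral vertices, and it preserves (G3).
\end{block}

\begin{prop}\label{prop:flip}
If a diagram has a model as in \ref{blk:model}, so does any flip of it, and the two pairs $(H,t)$ are isomorphic.
\end{prop}

\begin{proof}
By \ref{blk:flip}, the surface over the part containing the base has exactly $w$ components. Each has one boundary circle over $e_1$ and one over $e_2$. The first term of \eqref{eq:length} contributes $w/m_{u_i}$ to the twist over $e_i$, which is the amount needed to undo the rotation of $h^w$ on $\partial F_{u_i}$. Cut the annuli along the circles where this much twist has been made. There $h^w$ is the identity, so the middle part is an inserted block.

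Insert this block again with its boundary circles exchanged. By \eqref{eq:length}, the result is a model of the flipped diagram. The exchange reverses both the arc and the core circle. In \eqref{eq:block} it therefore keeps $k$ and replaces $\xi$ by $-\xi$. The map which is $1$ on $H_1(S)$ and $-1$ on the copies of $Q$ conjugates the two monodromies.
\end{proof}

\subsection{Shuffles}

\begin{definition}\label{def:pinned}
An integer $\nu\geq3$ is \emph{definite} if, for every primitive $\nu$-th root of unity, the Hermitian form on that eigenspace of $P\otimes\C$ is definite. Otherwise it is \emph{indefinite}. This is decided by adding up the signatures \eqref{eq:CW}.

An \emph{anchor} of a neutral vertex $v$ in a slot $\sigma$ is a divisor $\nu$ of $m_v$ such that $\nu\nmid m_v/p_v$ and $\nu/\gcd(\nu,\delta_\sigma)$ is a prime power. The vertex is \emph{pinned} if it has a definite anchor.

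The \emph{level} of $\sigma$ is $\prod_v\prod_{q\mid p_v}q^{\ord_qm_v}$, where $v$ runs over its neutral vertices and $q$ over primes.
\end{definition}

The anchors are the orders of those eigenvalues $\zeta$ of $P_v$ for which $\zeta^{\delta_\sigma}$ has prime power order. The prime in question divides $p_v$. By \ref{blk:neutral}, anchors are at least $3$.

\begin{definition}\label{def:shuffle}
A diagram $D'$ is a \emph{shuffle} of $D$ if they have the same skeleton and their neutral vertices are identified by a bijection preserving types. The shuffle is \emph{admissible} if
\begin{itemize}
\item[(S1)] every slot has the same level in $D$ and in $D'$, and
\item[(S2)] every pinned vertex lies in the same slot in $D$ and in $D'$.
\end{itemize}
\end{definition}

We start with a local lemma.

\begin{lemma}\label{lem:local}
Let $q$ be a prime and $0\leq i<j$, with $i\geq1$ if $q=2$. Give
\[
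O=\Z_q[s]\Big/\frac{s^{q^j}-1}{s^{q^i}-1}
\]
the involution $\bar s=s^{-1}$. Let $\rho=\bar\rho\in O$ be congruent to $1$ modulo $1-s$. Then the Hermitian form $x_1\bar x_1+\rho x_2\bar x_2$ has an isometry of determinant $1$ which is congruent to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ modulo $1-s$.
\end{lemma}

\begin{proof}
Put $y=(1-s)(1-\bar s)$. The defining polynomial is palindromic of even degree. So the complete local ring $O$ is free, with basis $1,s$, over its fixed ring $O^+=\Z_q[y]$, and $(1-s)O\cap O^+=yO^+$. Write $\rho=1-y\rho_1$ with $\rho_1\in O^+$.

The matrix $\left(\begin{smallmatrix}a&-\rho\bar b\\b&\bar a\end{smallmatrix}\right)$ works if $a\equiv0$, $b\equiv1$ and $a\bar a+\rho b\bar b=1$. For odd $q$, take $a=0$ and $b=\rho^{-1/2}$. For $q=2$, choose $\epsilon\in\{0,1\}$ with $\rho_1-\epsilon$ in the maximal ideal. Hensel's lemma gives $x\in O^+$ with $x^2-x=(\rho_1-\epsilon)/\rho$. Take $a=\epsilon(1-s)$ and $b=1-(1-s)x$, so that $b\bar b=1+y(x^2-x)$.
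\end{proof}

\begin{thm}\label{thm:shuffle}
Let $D$ and $D'$ be diagrams with models as in \ref{blk:model}, and let $D$ satisfy \textup{(G3)}. If $D'$ is an admissible shuffle of $D$, then their pairs $(H,t)$ are isomorphic.
\end{thm}

\begin{proof}
We realize the two pairs as lattices in one rational space, match them at each prime, and then apply strong approximation.

\paragraph{Two lattices in one space.}
Both models are obtained from the same $(S,h_0)$ by inserting one block for each slot $\sigma$ which has neutral vertices. Let $z_{\sigma,i}$ be the core classes, which are nonzero. In both cases the homology is $L=H_1(S)\oplus R$, where $R$ is the sum of the $P_v$ with $v$ neutral. The block of $\sigma$ in $D$ has $\xi_\sigma=\sum_{v\in\sigma}\xi_v$ and $\eta_\sigma=(1-s)^{-1}\xi_\sigma$. Define $\xi'_\sigma$ and $\eta'_\sigma$ in the same way for $D'$.

Taking a large power of \eqref{eq:untwist} shows that $\tau_\sigma$ is the total twist of the block, up to a universal sign. The length of $\sigma$ depends only on the skeleton, so $\tau_\sigma$ is the same for $D$ and $D'$. In particular
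\begin{equation}\label{eq:selflink}
\ip{\eta_\sigma}{\xi_\sigma}\equiv\ip{\eta'_\sigma}{\xi'_\sigma}\pmod\Z .
\end{equation}

Let $Q^{(\delta)}$ be the sum of the $Q_v$ over all slots with $\delta_\sigma=\delta$. For a family $y=(y_\sigma)$ with $y_\sigma\in Q^{(\delta_\sigma)}$, allowing extension of scalars, put
\[
E(y)=\prod_\sigma\prod_{0\leq i<\delta_\sigma}E(z_{\sigma,i},t^iy_\sigma),
\]
with the slots in a fixed order. By \eqref{eq:untwist}, the two monodromies are $E(\eta)t_1E(\eta)^{-1}$ and $E(\eta')t_1E(\eta')^{-1}$. Here $t_1$ acts as $t$ on $R$, and as $\bigl(\prod_\sigma T^{\tau_\sigma}_{z_{\sigma,0}}\bigr)h_0$ on $H_1(S;\Q)$. It suffices to find a symplectic automorphism of $L\otimes\Q$ which commutes with $t_1$ and carries $E(\eta)^{-1}L$ onto $E(\eta')^{-1}L$.

Let $U$ be the vector group generated by the maps
\[
x\mapsto x+b\sum_i\bigl(\ip{x}{z_{\sigma,i}}z_{\sigma',i}+\ip{x}{z_{\sigma',i}}z_{\sigma,i}\bigr),\qquad \delta_\sigma=\delta_{\sigma'},
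\]
with $b$ a scalar. It commutes with $t_1$ and with every $E(y)$. Direct multiplication gives
\begin{equation}\label{eq:heis}
E(y+y')\in U\,E(y)E(y').
\end{equation}

\paragraph{A choice of signs.}
Call a neutral vertex \emph{moved} if it changes slot. Give a moved vertex $v\in\sigma$ one \emph{color} $(\delta,q,i,j)$ for each prime $q\mid p_v$, where
\[
\delta=\delta_\sigma,\qquad i=\ord_q\frac{m_v}{p_v\delta},\qquad j=\ord_q\frac{m_v}{\delta}.
\]
A slot carries each color at most once. By (S1), it carries the same colors in $D$ and in $D'$. So each color $\col$ defines a permutation $\pi_\col$ of the vertices of that color: in $D'$, the vertex $\pi_\col(v)$ lies in the slot which $v$ occupies in $D$. We claim that there are signs $\epsilon_v$ with
\begin{equation}\label{eq:signs}
\prod_{v\text{ of color }\col}\epsilon_v=\sign\pi_\col\qquad\text{for all }\col .
\end{equation}

Let $Z$ be a set of colors such that every vertex has an even number of colors in $Z$. By linear algebra over $\mathbb F_2$, it suffices to show that $\prod_{\col\in Z}\sign\pi_\col=1$. Consider the vertices having a color in $Z$. By (G3), each slot of $D$ contains at most one. They occupy the same slots in $D'$, so by counting the same holds there. Hence the $\pi_\col$ with $\col\in Z$ are restrictions of a single permutation of these vertices. Each of its cycles is counted an even number of times, which proves the claim.

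Set $\epsilon_v=1$ for the other neutral vertices. Let $\epsilon$ act on $L$ by $\epsilon_v$ on $P_v$ and trivially on $H_1(S)$.

\paragraph{Local isomorphisms.}
Fix a prime $q$. The module $Q_v\otimes\Z_q$ is the orthogonal sum of its localization at $(q,1-s)$ and a part on which $1-s$ is invertible. The localization vanishes unless $q\mid p_v$. If $v$ has color $\col=(\delta,q,i,j)$, it is $O\xi_v$, with $O$ as in Lemma~\ref{lem:local}. Note that $i\geq1$ when $q=2$, by \ref{blk:neutral}.

On $O\xi_v$ we have $\ip{x\xi_v}{y\xi_v}=\theta_v(x\bar y)$. By unimodularity, $\theta_v$ generates $\operatorname{Hom}(O,\Z_q)$. Thus $\theta_{\pi_\col(v)}(x)=\theta_v(\rho x)$ for a unit $\rho=\bar\rho$. Read modulo $\Z_q$, the congruence \eqref{eq:selflink} says that $\theta_v\bigl((\rho-1)/(1-s)\bigr)\in\Z_q$. Every element of $O$ is congruent to an integer modulo $1-s$. So $\theta_v$ is integral on all multiples of $(\rho-1)/(1-s)$, and hence $\rho\equiv1$ modulo $1-s$.

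Lemma~\ref{lem:local} now applies to any two vertices in a cycle of $\pi_\col$. We may also change two signs at a time. By \eqref{eq:signs}, the signed permutation $\epsilon_v\xi_v\mapsto\xi_{\pi_\col(v)}$ has determinant $1$, so it is a product of these operations. It is therefore induced, modulo $1-s$, by an isometry of $\bigoplus O\xi_v$ of determinant $1$ over $O$.

Do this for each color with prime $q$. Extend to the translates $t^iO\xi_v$ so as to commute with $t$, and by the identity elsewhere. We obtain an automorphism $g_q$ of $L\otimes\Z_q$ which commutes with $t_1$, and for which all $g_q\epsilon\eta_\sigma-\eta'_\sigma$ are integral. By \eqref{eq:heis}, there is $u_q\in U(\Q_q)$ such that
\begin{equation}\label{eq:localiso}
u_qg_q\,\epsilon E(\eta)^{-1}(L\otimes\Z_q)=E(\eta')^{-1}(L\otimes\Z_q).
\end{equation}
For almost all $q$ we can take $u_qg_q=1$.

\paragraph{Strong approximation.}
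For $\nu\geq3$, let $V_\nu\subset P\otimes\Q$ be the kernel of the cyclotomic polynomial $\Phi_\nu(t)$. It is a skew-Hermitian space over the $\nu$-th cyclotomic field. Let $\G$ be the algebraic group over $\Q$ of symplectic automorphisms of $L\otimes\Q$ which commute with $t_1$, fix $W$ pointwise, and act on $P\otimes\Q$ through
\[
\prod_{\nu\text{ indefinite}}\mathrm{SU}(V_\nu).
\]
The map from $\G$ to this product has unipotent kernel. It has a section, because $t_1$ has finite order on $W^\perp\otimes\Q$, so that $W\otimes\Q$ has an invariant complement there. Each factor is simply connected and almost simple over $\Q$, and its group of real points is noncompact. The strong approximation theorem \cite[Proposition 7.1, Theorem 7.12]{PR} says that $\G(\Q)$ is then dense in the finite adelic points of $\G$.

On $P$, the map $g_q$ changes only the $V_\nu$ where $\nu$ is an anchor of a moved vertex, and there it has determinant $1$. These $\nu$ are indefinite by (S2). So $u_qg_q\in\G(\Q_q)$. The stabilizer of a lattice is open in the adelic group. By \eqref{eq:localiso}, some element of $\G(\Q)$ carries $\epsilon E(\eta)^{-1}L$ onto $E(\eta')^{-1}L$.
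\end{proof}

\section{Recovering the tree from the variation map}\label{s:read}

In this section $C$ and $C'$ are curves, and $g:H\to H'$ is an isomorphism as in Lemma~\ref{lem:closed}. Objects attached to $C'$ carry a prime.

\subsection{The twists}

The results of this subsection hold for all curves. The following lemma is the common core of Kaenders' theorem \cite{Kae} and of the Torelli theorem for graphs \cite{CV}. The proof is the known description of the Voronoi cell; compare \cite{BHN}.

\begin{lemma}\label{lem:zono}
Let $z_1,\dots,z_k$ be primitive linear forms on a lattice $M$, distinct up to sign, and let $l_j>0$. Suppose that every $x\in M\otimes\R$ is a nonnegative combination of vectors $y\in M$ with $z_j(y)\in\{0,\sign z_j(x)\}$ for all $j$. Then the quadratic form $B=\sum l_jz_j^2$ on $M$ determines the pairs $(\pm z_j,l_j)$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of real linear forms $\phi$ with $\phi(y)\leq B(y)$ for all $y\in M$. It contains the zonotope $\sum_j[-l_jz_j,l_jz_j]$, because $|a|\leq a^2$ for integers $a$. Conversely, if $\phi\in Y$, the hypothesis gives $\phi(x)\leq\sum l_j|z_j(x)|$ for all real $x$. So $Y$ equals the zonotope. Its edges are translates of the segments $[-l_jz_j,l_jz_j]$, and each of these occurs.
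\end{proof}

For a chain $K$ and $d\geq1$, let $\lambda(K,d)$ be the total length of the edges $e\subset K$ with $d_e=d$. Let $\lambda(K)$ be the length of $K$. Let $\partial_K$ be the sum of the $\partial_i$ on one side of $K$. It is a primitive class, defined up to sign.

\begin{prop}\label{prop:twists}
The map $g$ induces an identification of $T$ and $T'$ as topological trees, with $g\partial_K=\pm\partial'_K$ and $\lambda(K,d)=\lambda'(K,d)$. Up to sign, it matches the core classes over the edges of $K$ with $d_e=d$ with the corresponding classes for $C'$.
\end{prop}

\begin{proof}
The radical of $H_1(F)$ is spanned by the $\partial_i$. The Seifert form of $\sum x_i\partial_i$ is $\pm\sum_{i<j}(C_i\cdot C_j)(x_i-x_j)^2$. Lemma~\ref{lem:zono} applies, using the indicator vectors of the upper level sets of $x$. So $g$ preserves the root system $\{x_i-x_j\}$, and $\pm g$ maps the $\partial_i$ to the $\partial'_i$. This is the argument of \cite{Kae}.

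The lemma also applies to the quadratic form on $\Gamma$ from \ref{blk:weight}, since a real cycle in a graph is a nonnegative combination of compatibly oriented simple cycles. Thus $g$ matches the nonzero classes $\pm z_A$, with their total weights. If $A$ lies over $e\subset K$, the average of $z_A$ under $t$ is $\pm\partial_K/d_e$, which determines $K$ and $d_e$. Over the trunk the average is zero. Hence the chains of $T$ and $T'$ split the set of branches in the same ways, which identifies the trees. Finally, the total weight belonging to $(K,d)$ is $d^2\lambda(K,d)$.
\end{proof}

\subsection{The vertices}

From now on $C$ is generic, while $C'$ remains arbitrary. The real Seifert form of a plane curve determines its spectrum \cite{SSS,Nem}. The least spectral number gives the log canonical threshold, which lies between $1/n$ and $2/n$ \cite[\S\S8, 9]{Kol}. Therefore
\begin{equation}\label{eq:bound}
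n'\leq2n .
\end{equation}
In particular all winding numbers and all $p_u$ of $C'$ are at most $2n$.

\begin{lemma}\label{lem:same}
Let $v\neq o$ be a vertex of $C$. If $u$ is a vertex of $C'$ and $\ell_v\mid m_u$, then $m_u=m_v$.
\end{lemma}

\begin{proof}
By \eqref{eq:bound}, $u\neq o'$. So the primitive $m_u$-th roots of unity are eigenvalues of $P'\cong P$. They can occur only in $P_v$, whence $m_u\mid m_v$. Suppose that a prime $q$ divides $m_v/m_u$. Then $q\neq\ell_v$. Let $\m\subset\Z[t]$ be a maximal ideal containing $q$ and $\Phi_{m_u}$. It also contains $\Phi_{qm_u}$. The order of $t$ modulo $\m$ is divisible by $\ell_v$, so $P_\m=(P_v)_\m$.

Put $k=|\Omega_v|$ and $\Lambda=\Z[t]/(t^{m_v}-1)$. The unramified part of $\bar F_v$ has a chain complex $\Lambda^{k-1}\to\Lambda$ with entries $t^\omega-1$. Some $\omega$ is prime to $\ell_v$, and that entry is a unit at $\m$. Hence $P_\m$ is generated by $k-2$ elements.

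No branch datum of $v$ is divisible by $m_u$. For a fork, they are all prime to $\ell_v$. For a cable, this follows from \ref{blk:CW}, because $\Phi_{m_u}$ occurs in $P_v$. So $\Phi_{qm_u}$ occurs $k-2$ times in $P$. It does not occur in $P'_u$. The sum of the other summands of $P'$ thus needs at least $k-2$ generators at $\m$. As $(P'_u)_\m\neq0$, the module $P'_\m$ needs at least $k-1$, a contradiction.
\end{proof}

We now recover the branch data from signatures, by the classical method based on $L(1,\chi)\neq0$; compare \cite{EE}. Put $\saw{x}=(\{x\}-\{-x\})/2$.

\begin{lemma}\label{lem:saw}
Let $Y:\Z/m\Z\to\R$ be odd. If $\sum_\omega Y(\omega)\saw{\omega j/m}=0$ for all $j$, then $Y=0$.
\end{lemma}

\begin{proof}
Put $\hat Y(j)=\sum_\omega Y(\omega)\sin(2\pi\omega j/m)$. The Fourier series of $\saw{x}$ gives $\sum_{k\geq1}\hat Y(kj)/k=0$ for all $j$. If $Y\neq0$, choose $j$ of least additive order $N$ with $\hat Y(j)\neq0$. The function $k\mapsto\hat Y(kj)$ is odd and supported on the units modulo $N$. It is therefore a combination $\sum b_\chi\chi$ of odd Dirichlet characters. Replacing $j$ by $aj$ gives $\sum b_\chi\chi(a)L(1,\chi)=0$ for every $a$. Hence all $b_\chi$ vanish, a contradiction.
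\end{proof}

\begin{lemma}\label{lem:types}
Let $v\neq o$ be a vertex of $C$, and let $\mathcal U$ be the set of vertices of $C'$ of multiplicity $m_v$. If $v$ is a cable, then $\mathcal U$ consists of one cable, of the same type. If $v$ is a fork, then $\mathcal U$ consists of forks; if there is only one, it has the type of $v$.
\end{lemma}

\begin{proof}
Write $m=m_v$ and $\ell=\ell_v$. Let $X_0(\omega)$ be the number of occurrences of $\omega$ in $\Omega_v$, minus the number in all $\Omega_u$ with $u\in\mathcal U$. Put $X(\omega)=X_0(\omega)-X_0(-\omega)$. The signatures of $P$ and $P'$ agree. By \eqref{eq:CW} and Lemma~\ref{lem:same},
\[
\sum_\omega X(\omega)\saw{\omega j/m}=0\qquad\text{if }\ell\nmid j .
\]
Let $a$ be a unit modulo $m$ with $a\equiv1\pmod{m/\ell}$. Then $X(\omega)-X(a\omega)$ satisfies this equation for all $j$, since $aj\equiv j$ when $\ell\mid j$. By Lemma~\ref{lem:saw}, $X$ is invariant under these units, which act transitively on the nonzero residues modulo $\ell$.

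The branch data prime to $\ell$ are those attached to edges. They have the form $\pm(\kappa m+\beta)$, with $\beta=w/p$ and $1\leq w,p\leq2n$. They meet at most $8n^2<\ell-1$ residues modulo $\ell$. So $X(\omega)=0$ whenever $\ell\nmid\omega$. Moreover, the residue modulo $\ell$ of such a datum determines the sign and $\beta$, and then the datum determines $\kappa$.

Attach to $\pm(\kappa m+\beta)$ the element $\pm[\kappa,\beta]$ of the free abelian group on $\Q/\Z\times\Q_{>0}$. Let $Z_u$ be the sum of these over the edges at $u$. We have shown that
\[
Z_v=\sum_{u\in\mathcal U}Z_u .
\]
The homomorphism $[\kappa,\beta]\mapsto\beta[\kappa]$ sends $Z_u$ to $b_u([0]-[\kappa_u])$, and $b_u>0$. If $v$ is a fork, all $\kappa_u$ therefore vanish, and each $u$ is a fork. A single fork has its winding numbers recorded in $Z_u$.

If $v$ is a cable, then $\Phi_m$ occurs once in $P$. So $\mathcal U=\{u\}$ with $|\Omega_u|=3$, and $Z_u=[0,b_v]-[\kappa_v,b_v]$. Thus $u$ has no special edge and is a cable of the type of $v$.
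\end{proof}

\subsection{The skeleton}

\begin{prop}\label{prop:forks}
The curve $C'$ is plain, and there is a bijection between the vertices of $C$ and of $C'$ which preserves types. Corresponding forks lie at the same node of $T$, or else they are the bases and lie inside the same chain. At each node, the directions and winding numbers of the adjacent chains agree.
\end{prop}

\begin{proof}
Let $v\neq o$ be a fork, with $m,\ell,\mathcal U$ as above. By \eqref{eq:length}, the residue of $m\lambda'(K)$ modulo $\ell$ is a sum over the edges $e\subset K$ adjacent to vertices of $\mathcal U$. An outgoing edge contributes $1/w_e$, and an incoming one $-1/w_e$.

The multiplicities of forks increase strictly along directed paths, so no two vertices of $\mathcal U$ lie on such a path. If $K$ meets $\mathcal U$, the residue is therefore $\pm1/w$ or $\pm(1/w_1+1/w_2)$, which is not zero. The same computation applies to $C$. By Proposition~\ref{prop:twists}, a chain meets $\mathcal U$ if and only if it contains $v$.

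Two distinct nodes share at most one chain. Also, if $\mathcal U$ contains the base, it contains nothing else. It follows that $\mathcal U$ is a single fork in the stated position. It has the type of $v$ by Lemma~\ref{lem:types}. If $v$ is a node, the residues $\pm1/w_e$ give the direction and winding number of each adjacent chain.

Every vertex $v\neq o$ of $C$ now has a partner in $C'$. By \eqref{eq:kirchhoff}, $n'\geq n$. The remaining vertices of $C'$ account for the eigenvalues of $P_o$, if $o$ exists, and these are $n$-th roots of unity. But a vertex $u\neq o'$ has an eigenvalue of order $m_u>n'$. So only $o'$ can remain. Hence $C'$ is plain and $n'=n$. Counting arrowheads shows that $o$ exists if and only if $o'$ does, and that they have equally many outgoing edges.

If they have at least three, they are the same node. Their winding numbers are then given by the lengths of the adjacent chains, whose other ends are already matched. If they have two, both lie in the unique chain which is not outgoing at any node. Its length gives $1/w_1+1/w_2$, and $w_1+w_2=n$. This determines $\{w_1,w_2\}$.
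\end{proof}

\begin{prop}\label{prop:skeleton}
After finitely many flips, the diagram $D$ of $C$ has the same skeleton as the diagram $D'$ of $C'$. Corresponding slots lie in corresponding chains.
\end{prop}

\begin{proof}
Let $v$ be a cable which is not neutral, and let $d$ be the value of $d_e$ on its outgoing edge. In either curve, $\ell_v$ divides the denominator of $\lambda(K,d)$ exactly when $v\in K$. So $v$ lies in the same chain for both curves, or in the trunk of both. Along a directed path the vertices are ordered by multiplicity. Thus the skeleta agree, except possibly on a chain having the base in its interior.

Label the two sides of that chain so that they start with the winding numbers $w_1$ and $w_2$ in both diagrams. Call its two ends and its non-neutral cables \emph{marked}. Let $w(v)$ be the winding number entering $v$. It decreases strictly along each side. We must bring each marked point to the correct side.

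Choose a misplaced marked point $v$ with $w=w(v)$ maximal. Say that it is on side $1$ in $D$ and on side $2$ in $D'$. Then $w$ divides $w_1$ and $w_2$. By \ref{blk:neutral} and \eqref{eq:rec}, the edge entering $v$ in $D'$ has $d_e=w$. Let $u$ be the marked point preceding $v$ in $D'$, or the base if there is none. By maximality, $u$ is not misplaced.

Let $v^*$ be the marked point following $u$ on side $2$ in $D$. The slot from $u$ to $v^*$ has $\delta=w$, so $w\mid w(v^*)$. If $w(v^*)>w$, then by maximality $v^*$ would lie between $u$ and $v$ in $D'$, which is impossible. So $w(v^*)=w$, and we can flip at the edges entering $v$ and $v^*$. Afterwards, all marked points with winding number at least $w$ are on the correct side. We conclude by induction.
\end{proof}

\subsection{The neutral vertices}

We now know that $D'$ is a shuffle of the flipped diagram.

\begin{prop}\label{prop:admissible}
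This shuffle is admissible.
\end{prop}

\begin{proof}
For a slot $\sigma$ in a chain $K$ and $\gamma\in\Gamma^t$, put $\phi_\sigma(\gamma)=\ip{\gamma}{\partial_K}/\delta_\sigma\in\Z$. By Proposition~\ref{prop:twists}, $g$ preserves $\phi_\sigma$ up to sign. For a neutral vertex $v\in\sigma$ of either curve, \eqref{eq:glue} gives
\begin{equation}\label{eq:psi1}
\pr_v\psi_1(\gamma)=\pm\phi_\sigma(\gamma)\,\xi_v\quad\text{in }P_v/(t-1)P_v\cong\Z/p_v\Z .
\end{equation}

\paragraph{Proof of (S1).}
Let $v$ and $v'$ be neutral vertices of $\sigma$ in $C$ and $C'$ respectively, with $p_v$ and $p_{v'}$ divisible by the same prime $q$. Put $\m=(q,t-1)$. Since $\psi_1$ is surjective, there is $\gamma$ with $\psi_1(\gamma)=\xi_v$. Then $\phi_\sigma(\gamma)$ is prime to $q$. Applying \eqref{eq:psi1} to $g\gamma$ shows that $\pr_{v'}g(\xi_v)$ generates $P'_{v'}/\m P'_{v'}$. So $(P_v)_\m$ maps onto $(P'_{v'})_\m$.

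By symmetry, these two cyclic modules have the same annihilator. The largest $j$ for which $\Phi_{q^j}$ divides it is $\ord_qm_v$. Hence $\ord_qm_v=\ord_qm_{v'}$.

\paragraph{Proof of (S2).}
Let $\nu$ be a definite anchor of $v\in\sigma$. Let $q\mid p_v$ be the corresponding prime, and $k$ the largest divisor of $\delta_\sigma$ prime to $q$. Identify $P'_v$ with $P_v$. Let $f_u:P_u\to P_v$ be the components of $\pr_v\circ g$, and let $f_u^*$ be their adjoints. Then
\[
\sum_uf_uf_u^*=1\qquad\text{in }\operatorname{End}(P_v)=\Z[t]/\Psi(t^{\delta_\sigma}).
\]
We argue as in Eichler's uniqueness theorem for definite lattices. Evaluate at a primitive $\nu$-th root of unity. By definiteness, each summand is an algebraic integer whose conjugates are all nonnegative. Taking norms, we see that one summand, with index $u_0$, equals $1$ and the others vanish. For $u\neq u_0$, definiteness then gives $f_u(P_u)\subset\Phi_\nu(t)P_v$.

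Let $\zeta$ be a root of unity of order $\nu\ell_v$. It is an eigenvalue of $P_v$, and $\Phi_\nu(\zeta)$ lies in every prime above $\ell_v$. As $f_{u_0}f_{u_0}^*\equiv1$ modulo $\Phi_\nu$, this element does not vanish at $\zeta$. So $\zeta$ is an eigenvalue of $P_{u_0}$, and $u_0=v$ by (G2).

Let $\m$ be a maximal ideal containing $q$ and $\Phi_\nu$. It contains $t^k-1$. We have shown that, for $\gamma\in\Gamma^{t^k}$,
\begin{equation}\label{eq:implies}
\pr_v\psi_k(\gamma)\equiv0\pmod\m\quad\Longrightarrow\quad\pr_v\psi'_k(g\gamma)\equiv0\pmod\m .
\end{equation}

Suppose now that $v$ lies in a slot $\sigma'\neq\sigma$ in $C'$. Then $\delta_{\sigma'}=\delta_\sigma$, and in $C$ the slot $\sigma'$ contains a neutral vertex $u\neq v$ with $q\mid p_u$. Choose $\gamma\in\Gamma^t$ with $\psi_1(\gamma)=\xi_u$. By \eqref{eq:psi1}, $q$ divides $\phi_\sigma(\gamma)$ but not $\phi_{\sigma'}(\gamma)$.

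Lift $T$ to the dual graph. Consider the cycle supported on this lift which has the same total flow $x_e$ as $\gamma$ over each edge $e$. Let $\gamma_k$ be its average under the powers of $t^k$. Over $e$, it has flow $x_e\gcd(d_e,k)/d_e$ on one $t^k$-orbit of annuli, and zero elsewhere. Since $\gamma$ is invariant, $d_e$ divides $x_e$. So $\gamma_k\in\Gamma^{t^k}$. By \eqref{eq:glue} and the last assertion of Proposition~\ref{prop:twists},
\[
\pr_v\psi_k(\gamma_k)=\pm k\phi_\sigma(\gamma)\,t^j\xi_v,\qquad
\pr_v\psi'_k(g\gamma_k)=\pm k\phi_{\sigma'}(\gamma)\,t^{j'}\xi_v
\]
for some $j,j'$. The first vanishes modulo $\m$ and the second does not, contradicting \eqref{eq:implies}.
\end{proof}

\section{The classification}\label{s:class}

\subsection{Curves with the same variation map}

\begin{thm}\label{thm:main}
Let $C$ be a generic plane curve singularity with at least two branches, and let $C'$ be any reduced plane curve singularity. The following are equivalent.
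\begin{enumerate}
\item The integral variation maps of $C$ and $C'$ are isomorphic.
\item The curve $C'$ is plain, and its diagram is obtained from that of $C$ by finitely many flips followed by an admissible shuffle.
\end{enumerate}
The second statement implies the first even if $C$ satisfies only \textup{(G1)} and \textup{(G3)}.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:closed}, the first statement means that the pairs $(H,t)$ are isomorphic. It implies the second by Propositions~\ref{prop:forks}, \ref{prop:skeleton} and \ref{prop:admissible}. The converse follows from Proposition~\ref{prop:flip} and Theorem~\ref{thm:shuffle}, because flips preserve (G3).
\end{proof}

\subsection{An example with three branches}

\begin{block}
Consider
\[
f=\bigl((y^2-x^3)^2+x^5y\bigr)(x^2-y^{14}),\qquad
f'=(y^2-x^3)\bigl((y-x^2)^2-x^3\bigr)(x^2-y^{13}).
\]
Both diagrams have base $o$, with $m_o=6$ and winding numbers $4$ and $2$. On the first side there is a cable with $(m,p)=(16,2)$, whose outgoing edge has winding number $2$. For $f$, this edge leads to a cable with $(m,p)=(34,2)$, and the second side leads to a fork with $m=18$. For $f'$, these two vertices are exchanged. This is a flip, so the variation maps, of rank $44$, are isomorphic.

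The branches have multiplicities $(4,1,1)$ and $(2,2,2)$. Thus the variation map determines neither the multiplicities of the branches nor the number of smooth ones.
\end{block}

\subsection{Examples with finite monodromy}

\begin{block}\label{blk:family}
Let $k\geq2$ be prime to $3$. Choose distinct odd integers $m_1,\dots,m_k>4k$ which are congruent to $4k$ modulo $3$. Choose distinct integers $M_1,\dots,M_k\equiv4\pmod 8$ greater than $2\max m_i$.

For a permutation $\pi$ of $\{1,\dots,k\}$, define a diagram as follows. The base is $o$, with $m_o=4k$. It carries $k$ arrowheads and $k$ edges of winding number $3$. The $i$-th of these edges leads to a fork of multiplicity $m_i$. This fork carries an arrowhead and a cable with $(m,p)=(M_{\pi(i)},2)$, followed by an arrowhead. By \eqref{eq:rec}, these are the diagrams of $k!$ distinct topological types.

Every edge of $T$ has $d_e=1$. So all core classes are sums of boundary classes, and \eqref{eq:twist} shows that the monodromy has finite order on $H_1(F)$. The cables are neutral, their slots have level $4$, and their only anchor is $4$. By \eqref{eq:CW}, the vertex $o$ contributes the signature $(k-1,k-1)$ at $x=1/4$. So no cable is pinned. By Theorem~\ref{thm:main}, all $k!$ curves have isomorphic variation maps.

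The pair in the introduction has $k=2$, $(m_1,m_2)=(11,17)$ and $(M_1,M_2)=(36,44)$. If the $m_i$ and the $M_i/4$ are distinct large primes, the curves are generic. So shuffles cannot be omitted from Theorem~\ref{thm:main}.
\end{block}

\begin{thm}\label{thm:many}
Let $a(N)$ be the number of topological types of plane curve singularities with Milnor number at most $N$. Let $b(N)$ be the largest number of them having isomorphic variation maps. There are constants $c,c'>0$ such that, for large $N$,
\[
c\sqrt N\log N\leq\log b(N)\leq\log a(N)\leq c'\sqrt N\log N .
\]
The lower bound is attained by curves whose algebraic monodromy has finite order.
\end{thm}

\begin{proof}
In \ref{blk:family}, take $m_i=4k+6i-3$ and $M_i=24k+8i+4$. The Milnor number is $r-1+\operatorname{rank}P$, and $\operatorname{rank}P\leq\sum_vm_v|\Omega_v|=O(k^2)$. Since $\log k!\sim k\log k$, this gives the lower bound.

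For the upper bound, recall that $(n-1)^2\leq\mu\leq N$. There are at most $r-1$ forks and, by \eqref{eq:kirchhoff}, at most $n-r$ other vertices. So there are $\exp O(\sqrt N)$ possible underlying trees. Each of the $O(\sqrt N)$ exponents and indices takes at most $N^{O(1)}$ values.
\end{proof}

\end{document}
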